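\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\eF}{e_{\mathrm{F}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exact security analysis of $\varepsilon$-almost dual universal$_2$ hash functions:
smoothing in the Fourier domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Privacy amplification is often implemented with $\varepsilon$-almost dual universal$_2$ hash functions, such as modified Toeplitz matrices.
Hayashi proved that their $L_1$ distinguishability decreases at least with an exponent that is now known to be the exact exponent of random binning.
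We determine the largest exponent that can be guaranteed for this class, at every key rate and with classical or quantum side information.
For every source with positive conditional entropy, it is strictly larger than the random binning exponent at low rates.
The result follows from a single-shot bound that is optimal up to a factor depending only on the size of the field.
Above a critical rate, all hash functions in the class have the same exponent, although linear hash functions outside the class can do better.
For the modified mutual information with classical side information, Hayashi's exponent cannot be improved for this class at any rate.
\end{abstract}

\section{Introduction}
\subsection{Exponential evaluation of $L_1$ distinguishability}
Privacy amplification converts a random number $A$, about which an adversary holds information $E$, into a shorter key that is almost uniform and almost independent of $E$ \cite{BBCM,ILL,Renner}.
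For $n$ independent copies of the source and a key rate $R<H(A|E)$, the $L_1$ distinguishability of the key decreases exponentially in $n$.
For universal$_2$ hash functions, Hayashi \cite{H-tight} obtained the exponent
\begin{align}
e_d(R):=\max_{0\le t\le 1/2}t\bigl(H^{\uparrow}_{1/(1-t)}(A|E)-R\bigr).
\label{ed}
\end{align}
The main theorem of \cite{Hay} extends this guarantee to the $\varepsilon$-almost dual universal$_2$ hash functions of Tsurumaru and Hayashi \cite{Tsuru}, with $\varepsilon$ polynomial in $n$.

Dupuis \cite{Dupuis} later proved that \eqref{ed} is achievable against quantum side information, and Regula and Tomamichel \cite{RT} recovered this by smoothing.
In the converse direction, Hayashi and Watanabe \cite{HW} showed that $e_d$ is exact for random binning of a classical source above a critical rate.
Recently, Cheng, Gao, Li, and Qiu \cite{CGLQ} proved that $e_d$ is exact for random binning at all rates, also in the quantum case.
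Regula and Cheng \cite{RC} proved this for every hash family whose collision probabilities up to order four agree with those of random binning.
Pairwise conditions do not suffice: \cite{CGLQ} exhibits a strongly universal$_2$ ensemble with a larger exponent.

Linear functions preserve additive relations among their inputs, so these converse theorems do not cover them.
This paper finds the exact exponent for the dual universal$_2$ class.
In the classical case the answer is as follows.
Let $\hat P(x,e)$ be the Fourier transform of $P_{A,E}(a,e)$ in the variable $a\in\cA=\FF_q^l$, and put
\begin{align}
\phi(t):=
\begin{cases}
\displaystyle\log\sum_e\Bigl(\sum_a P_{A,E}(a,e)^{\frac1{1-t}}\Bigr)^{1-t}, & 0\le t\le\frac12,\\[2ex]
\displaystyle\log\sum_e\Bigl(\frac1{|\cA|}\sum_x|\hat P(x,e)|^{\frac1t}\Bigr)^{t}, & \frac12\le t\le1.
\end{cases}
\label{phicl}
\end{align}
The exponent $e_d(R)$ is the maximum of $-\phi(t)-tR$ over $0\le t\le\frac12$.
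We replace it by
\begin{align}
\eF(R):=\max_{0\le t\le1}\bigl(-\phi(t)-tR\bigr).
\label{eF}
\end{align}
Every $\varepsilon$-almost dual universal$_2$ hash function with subexponential $\varepsilon$ attains $\eF(R)$.
The uniformly random surjective linear function has exactly this exponent, so no better guarantee holds for the class at any rate.
There are two critical rates $R_0\le R_1$, and $R_0>0$ whenever $H(A|E)>0$.
Below $R_0$ we have $\eF(R)>e_d(R)$, and the ratio can be arbitrarily close to $2$.
Above $R_1$ the converse holds for each member of the class.
All of these statements are proved with quantum side information.

\subsection{Evaluation of modified mutual information}
The second half of the main theorem of \cite{Hay} gives the exponent
\begin{align}
e_I(R):=\max_{0\le s\le1}s\bigl(H^{\downarrow}_{1+s}(A|E)-R\bigr)
\end{align}
for the modified mutual information of a classical source.
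This exponent is known to be optimal at high rates \cite{LYH}.
We show that the uniformly random linear function has exactly this exponent at every rate.
Thus the gain from linearity appears in only one of the two criteria.
Table \ref{table1} lists the results.

\begin{table}[htb]
\caption{Results for $\varepsilon$-almost dual universal$_2$ hash functions.}
\label{table1}
\centering
\begin{tabular}{|l|c|c|}\hline
setting & $L_1$ (classical or quantum $E$) & modified mutual information (classical $E$)\\ \hline
single-shot & Theorem \ref{T-one} & Theorem \ref{T-oneI}\\ \hline
exact exponent of the class & $\eF(R)$, Theorem \ref{T-main}(i),(ii) & $e_I(R)$, Theorem \ref{T-I}\\ \hline
exact exponent of each member, $R>R_1$ & Theorem \ref{T-main}(iii) & --\\ \hline
strict improvement, $R<R_0$ & Theorem \ref{T-strict} & --\\ \hline
\end{tabular}
\end{table}

\subsection{Smoothing of R\'enyi entropy of order 2 vs.\ smoothing in the Fourier domain}
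Smoothing of the R\'enyi entropy of order 2 removes the largest probabilities of the source before a second moment bound is applied.
A linear hash function sees only the Fourier coefficients that lie in its row space.
A few large coefficients are therefore usually missed, and they can be removed at a small cost too.
Our single-shot theorem says that these two removals account for the leakage up to a constant factor.

The method draws on several earlier ideas.
The Fourier proof of the second moment bound goes back to Dodis and Smith \cite{DS05} and Fehr and Schaffner \cite{FS08}.
Zhou and Bruck \cite{ZB} bounded the error of a uniformly random binary matrix by the sum of the absolute Fourier coefficients.
For independent bits without side information, their bound is the endpoint $t=1$ of \eqref{eF}.
Our single-shot converse uses the truncation argument of Haagerup and Musat \cite{HM}.
Regula and Cheng \cite{RC} applied that argument to privacy amplification through tests with a quadratic constraint.
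We add a constraint on the Fourier transform of the test, which makes the required moments bounded for linear functions.

\subsection{Organization}
Sections \ref{s-prep} and \ref{s-hash} introduce the information quantities and the hash functions.
Section \ref{s-one} treats the single-shot case, and Section \ref{s-asy} derives the exponents.
Section \ref{s-ex} gives examples, including counterexamples to two stronger converse statements.
Three technical lemmas are proved in the appendices.

\section{Preparation}\label{s-prep}
\subsection{Sources and security criteria}
Let $\cA=\FF_q^l$ and $N:=|\cA|$.
A \emph{source} is a function $\rho$ from $\cA$ to positive semidefinite matrices of a fixed finite size such that $\rho_E:=\sum_a\rho(a)$ has trace one.
Restricting to its support, we assume that $\rho_E$ is invertible.
A classical source $P_{A,E}$ is the case where $\rho(a)$ is diagonal with entries $P_{A,E}(a,e)$.
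The $n$-fold source is $\rho^{\otimes n}(a_1,\dots,a_n):=\rho(a_1)\otimes\dots\otimes\rho(a_n)$.

For a function $f$ from $\cA$ to a set of size $M$ and a matrix-valued function $h$ on $\cA$, put $f_*h(b):=\sum_{a:f(a)=b}h(a)$.
The \emph{$L_1$ distinguishability} of the key $f(A)$ is
\begin{align*}
d_1'(f|\rho):=\sum_b\bigl\|f_*\rho(b)-\rho_E/M\bigr\|_1 ,
\end{align*}
where $\|\cdot\|_p$ is the Schatten norm.
For a classical source, the \emph{modified mutual information} is $I'(f|P_{A,E}):=\log M-H(f(A)|E)$.
Logarithms are natural.

We write $\|X\|$ for the operator norm and $|X|:=(X^\dagger X)^{1/2}$.
A scalar in a matrix inequality denotes that multiple of the identity.
We use the standard inequalities
\begin{align}
\Bigl\|\sum_iX_i^\dagger Y_i\Bigr\|^2\le\Bigl\|\sum_i|X_i|^2\Bigr\|\,\Bigl\|\sum_i|Y_i|^2\Bigr\|,
\qquad |\rE X|^2\le\rE|X|^2 .
\label{CS}
\end{align}
The second gives $|\sum_{i=1}^kX_i|^2\le k\sum_i|X_i|^2$.
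For a random Hermitian matrix $X$ and a random scalar $c$ with $|c|\le1$, the first gives
\begin{align}
\|\rE\,cX\|\le\bigl\|\rE|X|\bigr\|.
\label{CS2}
\end{align}

\subsection{Fourier transform}
Fix a nontrivial additive character $\chi$ of $\FF_q$.
For matrix-valued functions on $\cA$, define
\begin{align*}
\hat h(x):=\sum_a\chi(x\cdot a)h(a),\qquad
\ip gh:=\sum_a\Tr g(a)^\dagger h(a).
\end{align*}
Parseval's identity reads $\sum_x\hat g(x)^\dagger\hat h(x)=N\sum_ag(a)^\dagger h(a)$.
It also holds with the adjoints on the right factors.
The Fourier transform of $\rho^{\otimes n}$ is $\hat\rho^{\otimes n}$.

\subsection{Conditional R\'enyi entropy and its Fourier counterpart}
For $h\in\{\rho,\hat\rho\}$, $\gamma\in[0,\frac12]$, and $p:=1/(1-\gamma)$, define
\begin{align}
Z_\gamma(h):=\inf_\sigma\Bigl(\sum_a\Tr\bigl|\sigma^{-\gamma/2}h(a)\sigma^{-\gamma/2}\bigr|^p\Bigr)^{1/p},
\label{Z}
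\end{align}
where $\sigma$ runs over positive definite matrices of trace one.
The sandwiched conditional R\'enyi entropy \cite{MDSFT} is given by $Z_t(\rho)=\exp(-tH^\uparrow_{1/(1-t)}(A|E))$.
It satisfies $H^\uparrow_\alpha(A|E)\le H(A|E)$ for $\alpha>1$.
For a general source we define $\eF$ by \eqref{eF} with
\begin{align}
\phi(t):=
\begin{cases}
\log Z_t(\rho), & 0\le t\le\frac12,\\
\log Z_{1-t}(\hat\rho)-t\log N, & \frac12\le t\le1.
\end{cases}
\label{phi}
\end{align}
The two expressions agree at $t=\frac12$ by Parseval's identity.
For a classical source, \eqref{phi} reduces to \eqref{phicl}; see the end of Appendix \ref{a-block}.
For a classical source we also use $sH^\downarrow_{1+s}(A|E):=-\log\sum_{a,e}P_{A,E}(a,e)P_{A|E}(a|e)^s$.

The next lemma is the stationarity condition for \eqref{Z}.
For $h=\rho$ it is known \cite{HT}.
Appendix \ref{a-normal} proves both cases.

\begin{lem}\label{L-normal}
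Let $h\in\{\rho,\hat\rho\}$, $\gamma\in(0,\frac12]$, and $Z=Z_\gamma(h)$.
There are a positive definite $\sigma$ of trace one and matrices $Y(a)$ such that
\begin{align}
h(a)=Z\sigma^{\gamma/2}Y(a)\sigma^{\gamma/2},\qquad
\sum_a|Y(a)|^p=\sum_a|Y(a)^\dagger|^p=\sigma .
\label{normal}
\end{align}
\end{lem}

\section{Random hash functions}\label{s-hash}
\subsection{Dual universality}
A hash function will be a random surjective linear map $f:\cA\to\FF_q^m$ with $m\ge1$, chosen independently of the source.
We put $M:=q^m$, and $\rE$ denotes the expectation over $f$.
The row space $D_f:=(\Ker f)^\perp$ has $M$ elements.
The hash function is \emph{$\varepsilon$-almost dual universal$_2$} \cite{Tsuru} if
\begin{align*}
\Pr[x\in D_f]\le\varepsilon M/N\qquad\text{for all }x\ne0 .
\end{align*}
We always take $\varepsilon\ge1$.
The modified Toeplitz matrix satisfies this condition with $\varepsilon=1$, and every surjective linear universal$_2$ hash function satisfies it with $\varepsilon=q$ \cite{Tsuru,Hay}.
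The result that we improve is the following.

\begin{proposition}[{\cite[Theorems 23 and 26]{Hay}}]\label{P-Hay}
Let $P_{A,E}$ be classical.
Let $f_n$ be $\varepsilon_n$-almost dual universal$_2$ on $\cA^n$ with $M_n$ outputs, where $\varepsilon_n$ is polynomial in $n$ and $\frac1n\log M_n\to R$.
Then
\begin{align*}
\liminf_{n\to\infty}\frac{-1}n\log\rE\,d_1'(f_n|P_{A,E}^n)\ge e_d(R),\qquad
\liminf_{n\to\infty}\frac{-1}n\log\rE\,I'(f_n|P_{A,E}^n)\ge e_I(R).
\end{align*}
\end{proposition}

For a matrix-valued function $T_f$ on $\FF_q^m$, put $\tilde T_f(x):=\frac1N\sum_a\chi(x\cdot a)T_f(f(a))$.
This function vanishes outside $D_f$, and Parseval's identity gives
\begin{align}
\sum_x|\tilde T_f(x)|^2=\frac1M\sum_b|T_f(b)|^2 .
\label{Pars}
\end{align}
If $T_f=f_*g$, then $T_f(f(a))=\sum_{v\in\Ker f}g(a+v)$, and so $\tilde T_f(x)=\hat g(x)/M$ for $x\in D_f$.

A family $T=(T_f(b))_{f,b}$ of Hermitian matrices is a test applied after hashing.
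We associate with it the following test applied before hashing:
\begin{align*}
\Lambda T(a):=\rE\Bigl[T_f(f(a))-\frac1M\sum_bT_f(b)\Bigr].
\end{align*}

\begin{lem}\label{L-Lambda}
Let $f$ be $\varepsilon$-almost dual universal$_2$. Then $\widehat{\Lambda T}(0)=0$, and
\begin{align}
\widehat{\Lambda T}(x)&=N\Pr[x\in D_f]\;\rE[\tilde T_f(x)\mid x\in D_f]\qquad(x\ne0),\label{La1}\\
\sum_a\Lambda T(a)^2&\le\varepsilon\,\rE\sum_bT_f(b)^2,\label{La2}\\
\rE\,d_1'(f|\rho)&=\max\bigl\{\ip{\Lambda T}{\rho}:\|T_f(b)\|\le1\text{ for all }f,b\bigr\}.\label{La3}
\end{align}
\end{lem}
\begin{IEEEproof}
The subtracted term in $\Lambda T$ is the mean of the first term over $a$.
It removes the coefficient at $0$ and changes no other coefficient, which gives the first claim and \eqref{La1}.
By \eqref{La1} and \eqref{CS}, $|\widehat{\Lambda T}(x)|^2\le\varepsilon MN\,\rE|\tilde T_f(x)|^2$.
Summing over $x$ and using Parseval's identity and \eqref{Pars}, we obtain \eqref{La2}.
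Finally, $\ip{\Lambda T}{\rho}=\rE\sum_b\Tr T_f(b)(f_*\rho(b)-\rho_E/M)$, so \eqref{La3} is the duality of the trace norm and the operator norm.
\end{IEEEproof}

\subsection{Uniform linear hash function}
The \emph{uniform linear hash function} is uniformly distributed over all surjective linear maps from $\cA$ to $\FF_q^m$.
It has $\Pr[x\in D_f]=\frac{M-1}{N-1}$ for $x\neq0$, so it belongs to the class with $\varepsilon=1$.

For real $K>0$, let $\cT(K)$ be the set of matrix-valued functions $g$ on $\cA$ that satisfy, for all $a$ and $x$,
\begin{align}
\|g(a)\|\le1,\qquad
\sum_{a'}|g(a')|^2\le K,\qquad\sum_{a'}|g(a')^\dagger|^2\le K,\qquad
\|\hat g(x)\|\le K .
\label{TK}
\end{align}
Appendix \ref{a-mom} proves the following moment bounds.

\begin{lem}\label{L-mom}
Let $f$ be the uniform linear hash function, let $g$ be Hermitian-valued with $\hat g(0)=0$, and put $\Psi_f:=f_*g$.
Then
\begin{align}
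&\Lambda\Psi=\kappa g,\qquad\kappa:=\frac{N(M-1)}{M(N-1)}\in[\tfrac12,1],\label{m0}\\
&\rE\,\Psi_f(f(a))^2\le2g(a)^2+\frac qM\sum_{a'}g(a')^2 .\label{m1}
\end{align}
If in addition $g\in\cT(M)$, then for every $x\ne0$,
\begin{align}
\rE\Bigl[\frac1M\sum_b\Psi_f(b)^2\Bigm|x\in D_f\Bigr]\le q,\qquad
\rE\,\frac1M\sum_b\Psi_f(b)^4\le4q^2 .\label{m2}
\end{align}
\end{lem}

\section{Secret key generation: Single-shot case}\label{s-one}
\subsection{$L_1$ distinguishability}
Define
\begin{align*}
\Gamma(K|h):=\max_{g\in\cT(K)}|\ip gh|,\qquad
\Delta(K|\rho):=\max_{g\in\cT(K),\ \hat g(0)=0}|\ip g\rho| .
\end{align*}
For $c\ge1$ we have $\cT(K)\subset\cT(cK)\subset c\,\cT(K)$. Hence
\begin{align}
\Gamma(K|h)\le\Gamma(cK|h)\le c\,\Gamma(K|h),
\label{Lip}
\end{align}
and the same holds for $\Delta$.
If $g\in\cT(K)$, then $\frac12(g-\hat g(0)/N)\in\cT(K)$ by Parseval's identity. Therefore
\begin{align}
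\tfrac12\bigl(\Gamma(K|\rho)-K/N\bigr)\le\Delta(K|\rho)\le\Gamma(K|\rho).
\label{GD}
\end{align}
The map $g\mapsto\hat g/K$ is a bijection from $\cT(K)$ to $\cT(N/K)$ that exchanges the first and last conditions in \eqref{TK}. Thus
\begin{align}
\Gamma(K|h)=\frac KN\,\Gamma(N/K\,|\,\hat h).
\label{sym}
\end{align}

\begin{rem}
These quantities are smoothing bounds in dual form.
For a classical source it suffices to use diagonal $g$, and the duality of norms gives
\begin{align*}
\Delta(K|P_{A,E})=\sum_e\ \min_{u+v+w=P_{A,E}(\cdot,e)}
\Bigl(\sum_a|u(a)|+\Bigl(K\sum_a|v(a)|^2\Bigr)^{1/2}+\frac KN\sum_{x\ne0}|\hat w(x)|\Bigr).
\end{align*}
The parts $u$ and $v$ correspond to the smoothing of the R\'enyi entropy of order 2 in \cite{Hay}.
The part $w$ is the smoothing in the Fourier domain.
The proofs below do not use this expression.
\end{rem}

\begin{thm}\label{T-one}
For every source $\rho$, every $\varepsilon$-almost dual universal$_2$ hash function satisfies
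\begin{align}
\rE\,d_1'(f|\rho)\le2\Delta(\varepsilon M|\rho),\label{up}
\end{align}
and the uniform linear hash function satisfies
\begin{align}
\rE\,d_1'(f|\rho)\ge\frac1{16q}\Delta(M|\rho).\label{low}
\end{align}
\end{thm}
\begin{IEEEproof}
Suppose that $\|T_f(b)\|\le1$ for all $f,b$.
Then $\|\Lambda T(a)\|\le2$, and Lemma \ref{L-Lambda} gives $\|\widehat{\Lambda T}(x)\|\le\varepsilon M$ and $\sum_a\Lambda T(a)^2\le\varepsilon M$.
So $\frac12\Lambda T\in\cT(\varepsilon M)$, and \eqref{up} follows from \eqref{La3}.

For \eqref{low}, let $g$ attain $\Delta:=\Delta(M|\rho)$.
The set $\cT(M)$ is convex and invariant under phases and pointwise adjoints.
We may therefore assume that $g$ is Hermitian-valued and $\ip g\rho=\Delta$.
Put $\Psi_f:=f_*g$.
Let $T_f(b)$ be obtained from $\Psi_f(b)$ by truncating its eigenvalues to $[-4q,4q]$, and put $Y_f(b):=\Psi_f(b)-T_f(b)$.
The scalar inequality $|y|-4q\le y^2/(16q)$ gives
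\begin{align*}
|Y_f(b)|\le\frac{\Psi_f(b)^2}{16q},\qquad Y_f(b)^2\le\frac{\Psi_f(b)^4}{256q^2}.
\end{align*}
By \eqref{m1}, $\rE\,\Psi_f(f(a))^2\le2q$.
Averaging over $a$ gives the same bound for $\rE\frac1M\sum_b\Psi_f(b)^2$.
Hence $\|\Lambda Y(a)\|\le\frac14$.
Next, \eqref{La1}, \eqref{CS2}, and the first bound in \eqref{m2} give $\|\widehat{\Lambda Y}(x)\|\le M/16$.
Lastly, \eqref{La2} and the second bound in \eqref{m2} give $\sum_a\Lambda Y(a)^2\le M/64$.
Thus $4\Lambda Y$ is admissible in the definition of $\Delta$.
By \eqref{m0} and \eqref{La3},
\begin{align*}
\frac\Delta2\le\kappa\ip g\rho=\ip{\Lambda T}\rho+\ip{\Lambda Y}\rho\le4q\,\rE\,d_1'(f|\rho)+\frac\Delta4 ,
\end{align*}
which is \eqref{low}.
\end{IEEEproof}

Since $\Delta(\varepsilon M|\rho)\le\varepsilon\Delta(M|\rho)$, the uniform linear hash function is essentially the worst member of the class.

\begin{cor}
For every source, the expected $L_1$ distinguishability of an $\varepsilon$-almost dual universal$_2$ hash function is at most $32q\varepsilon$ times that of the uniform linear hash function with the same output size.
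\end{cor}

For a classical source, the new range of $t$ also has a direct bound with no extra constant.

\begin{lem}
Let $P_{A,E}$ be classical, let $f$ be $\varepsilon$-almost dual universal$_2$, and let $\frac12\le t\le1$. Then
$\rE\,d_1'(f|P_{A,E})\le(\varepsilon M)^te^{\phi(t)}$.
\end{lem}
\begin{IEEEproof}
The Cauchy--Schwarz inequality, \eqref{Pars}, and $1/t\le2$ give
\begin{align}
d_1'(f|P_{A,E})\le\sum_e\Bigl(\sum_{x\in D_f\setminus\{0\}}|\hat P(x,e)|^2\Bigr)^{1/2}
\le\sum_e\Bigl(\sum_{x\in D_f\setminus\{0\}}|\hat P(x,e)|^{1/t}\Bigr)^{t}.
\label{direct}
\end{align}
Take the expectation and use the concavity of $y\mapsto y^t$.
\end{IEEEproof}

\subsection{Modified mutual information}
\begin{thm}\label{T-oneI}
For a classical source, the uniform linear hash function satisfies
\begin{align*}
\rE\,I'(f|P_{A,E})\ge\frac1{8(q+3)}\Bigl(\sum_{a,e}P_{A,E}(a,e)\min\{1,MP_{A|E}(a|e)\}-\frac{8M}N\Bigr).
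\end{align*}
\end{thm}
\begin{IEEEproof}
Both sides are averages over $e$, so we fix $e$ and write $P:=P_{A|E=e}$.
Put $\theta:=M/N$, $g_0:=\min\{1,MP\}$, and $S:=\sum_aP(a)g_0(a)$.
The mean $\bar g_0$ of $g_0$ over $\cA$ lies in $[0,\theta]$.
So $g:=g_0-\bar g_0$ satisfies $g^2\le g_0+\theta$ and $\sum_ag(a)^2\le\sum_ag_0(a)^2\le MS$.

Let $U$ be the uniform distribution on $\FF_q^m$, and put $\Psi_f:=f_*g$.
Relative entropy dominates the squared Hellinger distance. Hence, for $c>0$,
\begin{align*}
D(f_*P\|U)\ge\frac12\sum_b\frac{(f_*P-U)^2}{f_*P+U}
\ge c\sum_b(f_*P-U)\Psi_f-\frac{c^2}2\sum_b(f_*P+U)\Psi_f^2 .
\end{align*}
By \eqref{m0}, $\rE\sum_b(f_*P-U)\Psi_f=\kappa(S-\bar g_0)\ge S/2-\theta$ and $\rE\sum_bU\Psi_f^2=\frac\kappa M\sum_ag(a)^2\le S$.
By \eqref{m1}, $\rE\sum_b(f_*P)\Psi_f^2=\sum_aP(a)\rE\,\Psi_f(f(a))^2\le(q+2)S+2\theta$.
Taking $c=\frac1{2(q+3)}$ yields $\rE D(f_*P\|U)\ge cS/4-2c\theta$, as required.
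\end{IEEEproof}

\section{Secret key generation: Asymptotic case}\label{s-asy}
In this section $f_n$ is a hash function on $\cA^n$ with $M_n$ outputs, and
\begin{align*}
\frac1n\log M_n\to R,\qquad 0\le R<H(A|E)<\log N .
\end{align*}
The last inequality excludes only the ideal source, for which every surjective linear function gives a perfect key.
Lemma \ref{L-Leg} below shows that $\phi$ is convex on $[0,1]$.
Its right and left derivatives at $\frac12$ define the critical rates
\begin{align*}
R_0:=-\phi'(\tfrac12+)\ \le\ R_1:=-\phi'(\tfrac12-).
\end{align*}

\begin{thm}\label{T-main}
Let $\rho$ be a classical or quantum source, and let $f_n$ be $\varepsilon_n$-almost dual universal$_2$ with $\log\varepsilon_n=o(n)$.
\begin{itemize}
\item[(i)] We have $\displaystyle\liminf_{n\to\infty}\frac{-1}n\log\rE\,d_1'(f_n|\rho^{\otimes n})\ge\eF(R)$.
\item[(ii)] If $f_n$ is the uniform linear hash function, the limit exists and equals $\eF(R)$.
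\item[(iii)] If $R>R_1$, then for every such sequence $f_n$ the limit exists and equals $\eF(R)=e_d(R)$.
\end{itemize}
\end{thm}

The proof requires the asymptotics of $\Gamma$, and for (iii) also those of a version with positive tests.
Let $\cT_+(K)$ consist of the functions $g$ with $0\le g(a)\le1$ and $\sum_ag(a)\le K$.
By \eqref{CS2}, $\cT_+(K)\subset\cT(K)$.
Put $\Gamma_+(K|\rho):=\max_{g\in\cT_+(K)}\ip g\rho$, which also satisfies \eqref{Lip}.
The next lemma is proved in Appendix \ref{a-block}.

\begin{lem}\label{L-block}
Let $h\in\{\rho,\hat\rho\}$, $\gamma\in[0,\frac12]$, and $Z=Z_\gamma(h)$.
There is a polynomial $v$ with the following properties for all $n$.
\begin{itemize}
\item[(a)] For every $K>0$, $\Gamma(K|h^{\otimes n})\le v(n)K^\gamma Z^n$.
\item[(b)] For some $K>0$, $\Gamma(K|h^{\otimes2n})\ge K^\gamma Z^{2n}/v(n)^2$. If $h=\rho$, this holds with $\Gamma_+$ in place of $\Gamma$.
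\item[(c)] If $h=\rho$, every Hermitian-valued $g$ on $\cA^n$ with $g(a)\le1$ and $\sum_ag(a)^2\le K$ satisfies $\ip g{\rho^{\otimes n}}\le v(n)K^\gamma Z^n$.
\end{itemize}
\end{lem}

Part (b) does not specify $K$. Concavity in the rate compensates for this.

\begin{lem}\label{L-Leg}
The function $\phi$ is convex and continuous on $[0,1]$, and for every real $r$,
\begin{align}
\lim_{n\to\infty}\frac1n\log\Gamma(e^{nr}|\rho^{\otimes n})=\min_{0\le t\le1}\bigl(\phi(t)+tr\bigr)=-\eF(r).
\label{Leg}
\end{align}
If $r>R_1$, the minimum is attained at some $t<\frac12$, and \eqref{Leg} also holds for $\Gamma_+$.
\end{lem}
\begin{IEEEproof}
If $g\in\cT(K)$ and $g'\in\cT(K')$, then $g\otimes g'\in\cT(KK')$. Hence
\begin{align}
\Gamma(KK'|\rho^{\otimes(n+n')})\ge\Gamma(K|\rho^{\otimes n})\,\Gamma(K'|\rho^{\otimes n'}).
\label{super}
\end{align}
Also $0<\Gamma\le1$.
By Fekete's lemma, the limit $k(r)$ in \eqref{Leg} exists and equals the supremum over $n$.
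The function $k$ is midpoint concave by \eqref{super}, and it is nondecreasing and $1$-Lipschitz by \eqref{Lip}.
So $k$ is concave with slopes in $[0,1]$, and
\begin{align*}
k(r)=\min_{0\le t\le1}\bigl(k^*(t)+tr\bigr),\qquad
k^*(t):=\sup_r\bigl(k(r)-tr\bigr)=\sup_{n,K}\frac1n\log\bigl(K^{-t}\Gamma(K|\rho^{\otimes n})\bigr).
\end{align*}

Let $t\le\frac12$, and apply Lemma \ref{L-block} with $h=\rho$ and $\gamma=t$.
Part (a) gives $k(r)\le\phi(t)+tr$, that is, $k^*(t)\le\phi(t)$.
Part (b) gives $k^*(t)\ge\phi(t)$.
For $t\ge\frac12$, \eqref{sym} with $K':=N^n/K$ gives
\begin{align*}
K^{-t}\Gamma(K|\rho^{\otimes n})=N^{-nt}K'^{-(1-t)}\Gamma(K'|\hat\rho^{\otimes n}).
\end{align*}
The same argument with $h=\hat\rho$ and $\gamma=1-t$ then shows $k^*(t)=\phi(t)$.
This proves \eqref{Leg}.
As a finite-valued supremum of affine functions on $[0,1]$, $\phi$ is convex and continuous.

The sets $\cT_+$ are also closed under tensor products.
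The limit for $\Gamma_+$ is therefore $\min_{0\le t\le1}(k_+^*(t)+tr)$ with a convex function $k_+^*$.
By (a) and (b), $k_+^*=\phi$ on $[0,\frac12]$.
If $r>R_1$, both $\phi(t)+tr$ and $k_+^*(t)+tr$ have a positive left derivative at $\frac12$.
Their minima are thus attained in $[0,\frac12)$ and coincide.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{T-main}]
By \eqref{Lip}, a factor $e^{o(n)}$ in the first argument of $\Gamma$ or $\Gamma_+$ does not affect the limits in Lemma \ref{L-Leg}.
So (i) follows from \eqref{up}, \eqref{GD}, and \eqref{Leg}.

For (ii), note that $-\phi(t)\le tH(A|E)$ for $t\le\frac12$.
Since $\phi$ is convex and $\phi(0)=0$, this extends to $t\le1$.
Hence $\eF(R)\le H(A|E)-R<\log N-R$.
The term $M_n/N^n$ in \eqref{GD} is therefore exponentially smaller than $\Gamma(M_n|\rho^{\otimes n})$, and \eqref{low} gives (ii).

For (iii), fix $\delta>0$ with $R-\delta>R_1$, and put $\beta:=e^{n\delta}$.
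Let $g_0$ attain $\Gamma_+(M_n/\beta|\rho^{\otimes n})$.
For each value $f$ of $f_n$, put $\Psi_f:=f_*g_0$ and $T_f(b):=\Psi_f(b)(1+\Psi_f(b))^{-1}$.
We have $\Psi_f(f(a))\ge g_0(a)$, and $y\mapsto y/(1+y)$ is operator monotone. Thus
\begin{align*}
0\le T_f(b)\le1,\qquad T_f(f(a))\ge\tfrac12g_0(a),\qquad
\sum_bT_f(b)^2\le\sum_bT_f(b)\le M_n/\beta .
\end{align*}
It follows that $g:=\beta(\frac12g_0-\Lambda T)$ satisfies $g(a)\le1$. By \eqref{La2}, it also satisfies
\begin{align*}
\sum_ag(a)^2\le\beta^2\Bigl(\frac12\sum_ag_0(a)^2+2\sum_a\Lambda T(a)^2\Bigr)\le3\varepsilon_n\beta M_n .
\end{align*}
Let $t<\frac12$ attain the minimum in \eqref{Leg} for $r=R-\delta$.
Then \eqref{La3} and Lemma \ref{L-block}(c) give
\begin{align*}
\rE\,d_1'(f_n|\rho^{\otimes n})\ge\ip{\Lambda T}{\rho^{\otimes n}}
\ge\frac12\Gamma_+(M_n/\beta|\rho^{\otimes n})-\frac{v(n)}\beta(3\varepsilon_n\beta M_n)^te^{n\phi(t)} .
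\end{align*}
The first term is $e^{-n\eF(R-\delta)+o(n)}$.
The second is $e^{-n\eF(R-\delta)-n(1-2t)\delta+o(n)}$, which is exponentially smaller.
So the upper limit of the exponent is at most $\eF(R-\delta)$.
Letting $\delta\to0$ and using (i), we obtain the limit $\eF(R)$.
It equals $e_d(R)$ because the optimal $t$ is less than $\frac12$.
\end{IEEEproof}

We now compare the two exponents.

\begin{thm}\label{T-strict}
We have $e_d(R)\le\eF(R)\le2e_d(R)$, and $\eF(R)>e_d(R)$ if and only if $R<R_0$.
Moreover, $R_0>0$ for every source with $H(A|E)>0$.
\end{thm}
\begin{IEEEproof}
The function $-\phi(t)-tR$ is concave and vanishes at $0$, which gives the two inequalities.
Its maximum over $[0,1]$ exceeds its maximum over $[0,\frac12]$ exactly when its right derivative $R_0-R$ at $\frac12$ is positive.

Take the representation \eqref{normal} of $\rho$ with $\gamma=\frac12$.
Then $Y(a)\ge0$, $\sum_aY(a)^2=\sigma$, and $\frac1N\sum_x\|\hat Y(x)\|_2^2=1$.
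The H\"older and Cauchy--Schwarz inequalities give
\begin{align*}
e^{\phi(1)}=\frac1N\sum_x\|\hat\rho(x)\|_1\le\frac ZN\sum_x\|\hat Y(x)\|_2\le Z=e^{\phi(1/2)} .
\end{align*}
Equality requires $\|\hat Y(0)\|_2=1$, that is, $\sum_{a\ne a'}\Tr Y(a)Y(a')=0$.
In that case the $Y(a)$ have orthogonal supports and commute with $\sigma$.
The $\rho(a)$ then have orthogonal supports, so $H(A|E)=0$.
Otherwise $\phi(1)<\phi(\frac12)$, and convexity gives $R_0\ge2(\phi(\frac12)-\phi(1))>0$.
\end{IEEEproof}

\begin{rem}
For a classical source, define distributions $Q_e(a)\propto P_{A,E}(a,e)^2$, $Q'_e(x)\propto|\hat P(x,e)|^2$, and $Q(e)\propto(\sum_aP_{A,E}(a,e)^2)^{1/2}$.
Differentiating \eqref{phicl} gives
\begin{align*}
R_0=\log N-\sum_eQ(e)H(Q'_e),\qquad R_1=\sum_eQ(e)H(Q_e).
\end{align*}
Thus $R_0\le R_1$ is an averaged entropic uncertainty relation.
Between these rates, $\eF$ is a line of slope $-\frac12$.
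\end{rem}

The second criterion admits no such improvement.

\begin{thm}\label{T-I}
For a classical source, the uniform linear hash function satisfies
$\lim_{n\to\infty}\frac{-1}n\log\rE\,I'(f_n|P^n_{A,E})=e_I(R)$.
\end{thm}
\begin{IEEEproof}
Proposition \ref{P-Hay} gives one inequality.
By the method of types, the sum in Theorem \ref{T-oneI} for $P_{A,E}^n$ has the exponent
\begin{align*}
\min_{Q\ll P_{A,E}}\max_{0\le s\le1}\Bigl[D(Q\|P_{A,E})-s\sum_{a,e}Q(a,e)\log P_{A|E}(a|e)-sR\Bigr].
\end{align*}
The bracket is convex in $Q$ and affine in $s$, so the minimum and maximum can be exchanged.
Its minimum over $Q$ is $s(H^\downarrow_{1+s}(A|E)-R)$, and the exponent is $e_I(R)$.
Since $e_I(R)\le H(A|E)-R<\log N-R$, the term $8M_n/N^n$ is negligible.
\end{IEEEproof}

\section{Examples and limits of the converse}\label{s-ex}
\subsection{Erasure source}
Let $A$ be a uniform bit that is erased for the adversary with probability $\eta$ and revealed otherwise.
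Then $\phi(t)=\log(1-\eta+\eta2^{-t})$ on all of $[0,1]$.
Hence $\eF(0)/e_d(0)\to2$ as $\eta\to1$, and the factor $2$ in Theorem \ref{T-strict} is best possible.

\subsection{Binary symmetric source}
Let $A$ be a uniform bit that the adversary observes with error probability $(1-\zeta)/2$, where $0<\zeta<1$.
Then $\phi(t)=t\log\frac{1+\zeta^{1/t}}2$ for $t\ge\frac12$.
For $\zeta=\frac12$ we have
\begin{align*}
R_0\approx0.193,\quad R_1\approx0.325,\quad H(A|E)\approx0.562,\quad e_d(0)\approx0.235,\quad\eF(0)\approx0.288 .
\end{align*}
Let $\delta_R\le\frac12$ have binary entropy $\log2-R$, so that $\delta_R$ is the Gilbert--Varshamov distance.
When the optimal $t$ lies in $(\frac12,1)$, differentiation gives $\eF(R)=\delta_R\log(1/\zeta)$.
If $D_f$ contains a nonzero word $x$ of weight $w$, then $d_1'(f|\rho^{\otimes n})\ge\|\hat\rho^{\otimes n}(x)\|_1=\zeta^w$.
At these rates, any linear hash functions with an exponent above $\eF(R)$ would therefore give binary linear codes beyond the asymptotic Gilbert--Varshamov bound.

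This source also shows that Theorem \ref{T-main}(iii) does not extend to all rates.
Fix $\delta<\delta_R$, and condition the uniform linear hash function on the event that $D_f$ has no nonzero word of weight at most $\delta n$.
By the union bound, this event has probability at least $\frac12$ for large $n$.
The conditioned function is thus $2$-almost dual universal$_2$.
By \eqref{direct}, its exponent is at least $\delta\log(1/\zeta)-R/2$.
For $\zeta=\frac12$ and small $R$, this can be made close to $\frac12\log2\approx0.347$, which exceeds $\eF(R)$.

\subsection{Linear hash functions outside the class}
Hayashi \cite{H-tight} showed that functions designed for a particular source can beat $e_d$.
One might still expect the converse in Theorem \ref{T-main}(iii) to hold for all \emph{linear} hash functions.
This is false.

\begin{proposition}
There is a classical source with $R_1<H(A|E)$ such that, at every rate $R\in(R_1,H(A|E))$, some sequence of linear hash functions has an exponent larger than $\eF(R)$.
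\end{proposition}
\begin{IEEEproof}
Let $E$ be trivial, and let $A=(B,B')\in\FF_2^2$ have $P(0,0)=\frac12$ and $P(1,0)=P(1,1)=\frac14$.
Then $\log2<R_1=H(\frac23,\frac16,\frac16)<H(A)=\frac32\log2$.
Output $B^n$ together with a uniform linear hash of $B'^n$ of rate $R-\log2$.
Since $B^n$ is exactly uniform, the $L_1$ distinguishability equals that of the hash of $B'^n$ with side information $B^n$.
For the source $B'$ with side information $B$, \eqref{phicl} equals $\log\frac{1+2^{-t}}2$.
By Theorem \ref{T-main}(ii), the exponent is
\begin{align*}
\max_{0\le t\le1}\Bigl(-\log\frac{2^{-t}+4^{-t}}2-tR\Bigr)=\max_{0\le t\le1}t\bigl(H_{1+t}(A)-R\bigr).
\end{align*}
On the other hand, $\eF(R)=t(H_{1/(1-t)}(A)-R)$ for some $t\in(0,\frac12)$.
As $P$ is not uniform on its support, $H_{1+t}(A)>H_{1/(1-t)}(A)$ for this $t$.
\end{IEEEproof}

\section{Conclusion}
We have determined the security that almost dual universality$_2$ guarantees.
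For the $L_1$ distinguishability, the single-shot bound is tight up to a constant factor for fixed $q$ and $\varepsilon$, and the exact exponent of the class is $\eF(R)$.
At low rates it strictly exceeds the exponent of \cite{Hay,Dupuis}, so modified Toeplitz matrices outperform random binning there.
For the modified mutual information of a classical source, the exponent $e_I(R)$ of \cite{Hay} is already exact.

We have not determined the best exponent among hash functions designed for a given source.
Section \ref{s-ex} shows that it can exceed $\eF(R)$ even for linear functions at high rates, and that at low rates it is connected with the rate--distance problem for codes.

\appendices

\section{Proof of Lemma \ref{L-normal}}\label{a-normal}
The matrix $\rho_E=\sum_a\rho(a)=\hat\rho(0)$ is positive definite.
So the expression in \eqref{Z} diverges as $\sigma$ approaches a singular matrix, and a positive definite minimizer $\sigma$ exists.
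Define $Y(a)$ by the first equation in \eqref{normal}. Then $\sum_a\Tr|Y(a)|^p=1$.

For an invertible matrix $S$, evaluate the expression in \eqref{Z} at the normalization of $(S^\dagger S)^{-1/\gamma}$.
By the polar decomposition of $S$, the logarithm of this value is
\begin{align*}
\frac1p\log\sum_a\Tr|Sh(a)S^\dagger|^p+\gamma\log\Tr(SS^\dagger)^{-1/\gamma}.
\end{align*}
Take $S=e^{uX}\sigma^{-\gamma/2}$ with $X$ Hermitian and $u$ real.
The resulting function of $u$ is minimal at $0$, and it is differentiable because $p>1$.
Its derivative at $0$ is
\begin{align*}
\Tr X\sum_a\bigl(|Y(a)|^p+|Y(a)^\dagger|^p\bigr)-2\Tr X\sigma .
\end{align*}
This vanishes for all $X$, so the two sums in \eqref{normal} add up to $2\sigma$.
They are equal, since $Y(a)^\dagger=Y(a)$ for $h=\rho$ and $Y(a)^\dagger=Y(-a)$ for $h=\hat\rho$.

\section{Proof of Lemma \ref{L-mom}}\label{a-mom}
We first bound the second moment of a sum over a random subspace.

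\begin{lem}\label{L-sub}
Let $W\subset\cA$ be a subspace, and let $S$ be uniformly distributed over the subspaces of size $\theta N$ that contain $W$.
Every matrix-valued function $h$ satisfies
\begin{align*}
\rE\Bigl|\sum_{y\in S}h(y)\Bigr|^2\le2\Bigl|\sum_{y\in W}h(y)\Bigr|^2+2\theta^2\Bigl|\sum_{y\in\cA}h(y)\Bigr|^2+q|W|\theta\sum_{y\in\cA}|h(y)|^2 .
\end{align*}
\end{lem}
\begin{IEEEproof}
The claim is trivial if $S=W$ or $S=\cA$.
Otherwise, let $U$ run over the subspaces containing $W$ with $\dim U=\dim W+1$, and put $h_U:=\sum_{y\in U\setminus W}h(y)$.
Then $\xi:=\sum_{y\in S}h(y)=\sum_{y\in W}h(y)+\sum_{U\subset S}h_U$.

Put $N':=N/|W|$ and $M':=\theta N'$.
One subspace $U$ lies in $S$ with probability $p_1=\frac{M'-1}{N'-1}\le\theta$.
Two distinct ones lie in $S$ with probability $p_2=p_1\frac{M'-q}{N'-q}\le p_1^2$.
Hence $\rE\xi=(1-p_1)\sum_{y\in W}h(y)+p_1\sum_{y\in\cA}h(y)$, and
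\begin{align*}
\rE|\xi-\rE\xi|^2=(p_1-p_2)\sum_U|h_U|^2+(p_2-p_1^2)\Bigl|\sum_Uh_U\Bigr|^2\le\theta\,q|W|\sum_y|h(y)|^2 .
\end{align*}
The claim follows from $\rE|\xi|^2=|\rE\xi|^2+\rE|\xi-\rE\xi|^2$.
\end{IEEEproof}

Put $G:=\hat g/M$, so that $\tilde\Psi_f=G$ on $D_f$.
Equation \eqref{m0} follows from \eqref{La1}.
Inequality \eqref{m1} is Lemma \ref{L-sub} with $S=\Ker f$, $W=\{0\}$, $\theta=1/M$, and $h(y)=g(a+y)$, whose total sum is zero.

Now assume $g\in\cT(M)$, and put $\theta:=M/N$. Then
\begin{align*}
G(0)=0,\qquad G(-x)=G(x)^\dagger,\qquad\|G(x)\|\le1,\qquad\sum_x|G(x)|^2\le1/\theta .
\end{align*}
By \eqref{Pars}, $\frac1M\sum_b\Psi_f(b)^2=\sum_{y\in D_f}|G(y)|^2$.
Given $x\in D_f$, the multiples of $x$ contribute at most $q-1$, and every other $y$ lies in $D_f$ with probability at most $\theta$.
This proves the first bound in \eqref{m2}.

For the second bound, put $h_z(y):=G(y)G(z-y)$.
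Applying \eqref{Pars} to $\Psi_f^2$ gives
\begin{align*}
\frac1M\sum_b\Psi_f(b)^4=\sum_{z\in D_f}\Bigl|\sum_{y\in D_f}h_z(y)\Bigr|^2 .
\end{align*}
For $z=0$ we have $0\le h_0(y)\le1$ and $\sum_yh_0(y)\le1/\theta$.
By Lemma \ref{L-sub} with $W=\{0\}$, this term has expectation at most $2+q$.

For $z\ne0$, condition on $z\in D_f$, which has probability at most $\theta$, and apply Lemma \ref{L-sub} with $W=\FF_qz$.
Note that $\sum_{y\in\cA}h_z(y)=\frac N{M^2}\widehat{g^2}(z)$.
After summation over $z$, the three terms of the lemma are bounded as follows:
\begin{align*}
2\theta\sum_z\Bigl|\sum_{c\in\FF_q}h_z(cz)\Bigr|^2&\le2\theta q\sum_{c\ne0,1}\sum_z|G((1-c)z)|^2\le2q(q-2),\\
2\theta^3\sum_z\Bigl|\sum_yh_z(y)\Bigr|^2&\le\frac2M\sum_ag(a)^4\le2,\\
q^2\theta^2\sum_{z,y}|h_z(y)|^2&\le q^2\theta^2\sum_{y'}G(y')^\dagger\Bigl(\sum_y|G(y)|^2\Bigr)G(y')\le q^2 .
\end{align*}
The total is at most $3q^2-3q+4\le4q^2$.

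\section{Proof of Lemma \ref{L-block}}\label{a-block}
If $\gamma=0$, then $Z=\sum_a\|h(a)\|_1$, and (a) and (c) are immediate.
For (b), take $K=N^{2n}$ and let $g(a)$ be a unitary polar factor of $h^{\otimes2n}(a)$, chosen to be the identity if $h=\rho$.
From now on $\gamma>0$, and we use only the representation \eqref{normal}.

\subsection{Decomposition into blocks}
As in the pinching method (see, e.g., \cite{HT}), we use the fact that tensor powers have few distinct eigenvalues.
Take the spectral and singular value decompositions
\begin{align*}
\sigma^{\otimes n}=\sum_\lambda\lambda\Pi_\lambda,\qquad
Y^{\otimes n}(a)=\sum_{\nu>0}\nu^{1-\gamma}V_\nu(a)\quad(a\in\cA^n).
\end{align*}
Here $V_\nu(a)$ is the partial isometry, possibly zero, that belongs to the singular value $\nu^{1-\gamma}$.
All values $\lambda$ and $\nu$ that occur are products of $n$ numbers from a fixed finite set.
So the number of triples $j=(\lambda,\mu,\nu)$, with $\lambda,\mu$ eigenvalues of $\sigma^{\otimes n}$, is at most a polynomial $v(n)$.
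We have $\Tr\Pi_\lambda\le1/\lambda$, and \eqref{normal} gives
\begin{align}
\sum_a|V_\nu(a)|^2\le\sigma^{\otimes n}/\nu,\qquad\sum_a|V_\nu(a)^\dagger|^2\le\sigma^{\otimes n}/\nu .
\label{V}
\end{align}
Define
\begin{align*}
w_j(a):=\Pi_\lambda V_\nu(a)\Pi_\mu,\qquad r_j:=\sqrt{\lambda\mu}/\nu,\qquad s_j:=\max\{\lambda,\mu\}/\nu\ge r_j .
\end{align*}
Then
\begin{align}
h^{\otimes n}=Z^n\sum_j\nu\,r_j^\gamma w_j .
\label{blocks}
\end{align}
Taking the trace in \eqref{V} shows that the ranks of the $V_\nu(a)$ add up to at most $1/\nu$.
Hence $\sum_a\|w_j(a)\|_1\le1/\nu$ and $\ip{w_j}{w_j}\le1/\nu$.

\subsection{Proof of (a) and (c)}
Suppose that $g$ satisfies the two quadratic conditions in \eqref{TK}, as it does in both (a) and (c).
We have $\ip g{w_j}=\ip{g\Pi_\mu}{w_j}=\ip{\Pi_\lambda g}{w_j}$, with $\ip{g\Pi_\mu}{g\Pi_\mu}\le K/\mu$ and $\ip{\Pi_\lambda g}{\Pi_\lambda g}\le K/\lambda$.
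The Cauchy--Schwarz inequality gives $\nu|\ip g{w_j}|\le\sqrt{K/s_j}$.
Since $\gamma\le\frac12$, a term of \eqref{blocks} with $s_j>K$ contributes at most $Z^ns_j^\gamma\sqrt{K/s_j}\le Z^nK^\gamma$ to $|\ip g{h^{\otimes n}}|$.

A term with $s_j\le K$ has trace norm at most $Z^nK^\gamma$ after summation over $a$.
When $\|g(a)\|\le1$, this proves (a).

If $h=\rho$, the $V_\nu(a)$ are projections.
The terms with $s_j\le K$ then add up to
\begin{align*}
Z^n\sum_\nu\nu^{1-\gamma}S_\nu V_\nu(a)S_\nu\ge0,\qquad S_\nu:=\sum_{\lambda\le K\nu}\lambda^{\gamma/2}\Pi_\lambda .
\end{align*}
The one-sided condition $g(a)\le1$ therefore bounds the contribution of this sum by its total trace.
This proves (c).

\subsection{Proof of (b)}
We have $\sum_jr_j^{-\gamma}w_j(a)=(\sigma^{\otimes n})^{-\gamma/2}\bigl(\sum_\nu\nu^\gamma V_\nu(a)\bigr)(\sigma^{\otimes n})^{-\gamma/2}$. Hence
\begin{align*}
\sum_jr_j^{-\gamma}\ip{w_j}{h^{\otimes n}}=Z^n\sum_a\Tr|Y^{\otimes n}(a)|^p=Z^n .
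\end{align*}
Let $j=(\lambda,\mu,\nu)$ maximize $r_j^{-\gamma}|\ip{w_j}{h^{\otimes n}}|$.
The maximum is at least $Z^n/v(n)$.
Put $j':=(\mu,\lambda,\nu)$.
We have $h^{\otimes n}(\pm a)=h^{\otimes n}(a)^\dagger$ and $w_{j'}(\pm a)=w_j(a)^\dagger$, with the plus sign for $h=\rho$ and the minus sign for $h=\hat\rho$.
So $\ip{w_{j'}}{h^{\otimes n}}$ is the complex conjugate of $\ip{w_j}{h^{\otimes n}}$.
With $g:=w_j\otimes w_{j'}$ and $K:=r_j^2$, we obtain
\begin{align*}
\ip g{h^{\otimes2n}}\ge K^\gamma Z^{2n}/v(n)^2 .
\end{align*}

It remains to check that $g\in\cT(K)$.
Put $V:=V_\nu\otimes V_\nu$, $X:=V^\dagger(\Pi_\lambda\otimes\Pi_\mu)$, and $X':=V^\dagger V(\Pi_\mu\otimes\Pi_\lambda)$, as functions on $\cA^{2n}$.
Then $g=X^\dagger X'$, and $X$ and $X'$ take contractions as values.
By \eqref{V}, both $\sum_a|X(a)|^2$ and $\sum_a|X'(a)|^2$ are at most $\lambda\mu/\nu^2=K$.
The quadratic conditions in \eqref{TK} follow from $|g|^2\le|X'|^2$ and $|g^\dagger|^2\le|X|^2$.
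The condition $\|\hat g(x)\|\le K$ follows from \eqref{CS}.

If $h=\rho$, then $V_\nu(a)$ and $\rho^{\otimes n}(a)$ are positive semidefinite.
The Cauchy--Schwarz inequality gives
\begin{align*}
|\ip{w_{(\lambda,\mu,\nu)}}{\rho^{\otimes n}}|^2\le
\ip{w_{(\lambda,\lambda,\nu)}}{\rho^{\otimes n}}\,\ip{w_{(\mu,\mu,\nu)}}{\rho^{\otimes n}} .
\end{align*}
Since $r_{(\lambda,\mu,\nu)}^2=r_{(\lambda,\lambda,\nu)}r_{(\mu,\mu,\nu)}$, the maximizer $j$ can be chosen with $\lambda=\mu$.
Then $g=|X|^2\in\cT_+(K)$, which completes the proof.

\subsection{The classical formula}
Parts (a) and (b) determine $Z$ as the growth rate of $\sup_KK^{-\gamma}\Gamma(K|h^{\otimes n})$ along even $n$.
Every representation of the form \eqref{normal} therefore has the same $Z$, namely $Z_\gamma(h)$.
If $h$ is diagonal with entries $h(a,e)$, one such representation is given by $Z=\sum_e(\sum_a|h(a,e)|^p)^{1/p}$ and $\sigma(e)=Z^{-1}(\sum_a|h(a,e)|^p)^{1/p}$.
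Hence \eqref{phi} reduces to \eqref{phicl}.

\end{document}
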